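\documentclass[12pt, a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\z{\mathbf z}
\newcommand\bR{{\mathbb R}}
\newcommand\wh{\widehat }
\newcommand\cov{\mathrm{Cov}}
\newcommand\var{\mathrm{Var}}
\newcommand\tr{\mathrm{tr}}
\newcommand\pto{\stackrel{\mathbb P}\rightarrow}
\newcommand\e{{\mathbb E}}
\newcommand\cV{{\mathcal V}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
\Large A short proof of the limit theorem for the spectrum of sample covariance matrices with graph-dependent elements
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Yaskov's theorem on the limiting spectral distribution of sample covariance matrices with graph-dependent entries. A single covariance identity bounds the fluctuations of quadratic forms by those of the squared norm, using second moments only. The proof needs no dominating set: it suffices that the balls of radius two in the dependency graph have $o(p)$ vertices, where $p$ is the dimension. We also give a short proof of Yaskov's variance inequality, with a polynomial constant in place of an exponential one.
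\end{abstract}

\section{Introduction}

Let $\x_{p1},\ldots,\x_{pn}$ be independent copies of a random vector $\x_p$ in $\bR^p$, and let
\[
\wh\Sigma_n=\frac1n\sum_{k=1}^n\x_{pk}\x_{pk}^\top .
\]
For a symmetric $p\times p$ matrix $M$ with eigenvalues $\lambda_1,\ldots,\lambda_p$, write $\mu_M=p^{-1}\sum_i\delta_{\lambda_i}$. We are concerned with the weak limit of $\mu_{\wh\Sigma_n}$ when $p/n\to\rho>0$. Its study goes back to Marchenko and Pastur \cite{MP}. It is known that the limit is the same as for Gaussian data once the quadratic forms in $\x_p$ obey a weak law of large numbers (see \cite{BZ}, \cite{PP}, \cite{Y16}, \cite{Y18}). For a concrete model of dependence, the work lies in proving this law of large numbers.

Vectors with $m$-dependent entries were treated in \cite{HP} and \cite{WYY}, and vectors made of independent blocks in \cite{BVZ}. Yaskov \cite{Y21} covered both models by allowing a dependency graph with maximum degree $o(p)$ and a sparse dominating set. He showed that it is then enough for the single form $\x_p^\top\x_p$ to concentrate. His proof splits a quadratic form into a local and a remote part by inclusion--exclusion over a covering of the graph by balls. The remote part is compared with a Gaussian form. The local part is broken into sums of independent variables by colouring an auxiliary graph, and these sums are handled by Khinchin's theorem on infinitely divisible limits. This is the only proof known to us. We refer throughout to the arXiv version of \cite{Y21}; the full texts of its journal version and of the later paper \cite{Y25} on partially dependent models were not available to us.

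The proof below uses none of these steps, and it does not truncate the entries. It rests on one observation: if $\x=(X_i)$ has mean zero, then \emph{every} product $X_iX_j$, whether $j$ is near $i$ or far from it, is uncorrelated with all functions of the entries at distance greater than two from $i$. So the form need not be split, and the Cauchy--Schwarz inequality does the rest. We take from outside the same two general results on random matrices as \cite{Y21} does (Theorem \ref{known}), neither of which involves a graph, and the rank inequality.

Deleting a second neighbourhood inside a test function is a standard device of Stein's method for locally dependent sums (see \cite{St}, \cite{BKR}, \cite{CS}); here it is applied to the rows of a quadratic form. Our proof of the variance inequality uses the vanishing of cumulants on disconnected sets \cite{J} and the counting of spanning trees \cite{FMN}.

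Section \ref{mr} states the results and gives examples. Section \ref{proofs} contains the proofs.

\section{Main results}\label{mr}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $|S|$ for the number of elements of a set $S$. Throughout, $p=p(n)$ satisfies $p/n\to\rho>0$, and limits are taken as $n\to\infty$. The Marchenko--Pastur law with parameter $\rho$ is denoted by $\mu_\rho$.

We begin with the known results that we use. For random vectors $\x_p$ in $\bR^p$ and symmetric positive semidefinite $p\times p$ matrices $\Sigma_p$, consider two conditions.

\smallskip
(A1) $(\x_p^\top A_p\x_p-\tr(\Sigma_pA_p))/p\pto0$ whenever $A_p$ are nonrandom symmetric positive semidefinite $p\times p$ matrices with $\|A_p\|\leqslant1$.

(A2) $\tr(\Sigma_p^2)=o(p^2)$.

\begin{theorem}\label{known}
{\rm(a)} Suppose that {\rm(A1)} and {\rm(A2)} hold and that $\mu_{\Sigma_p}$ tends weakly to a probability measure $\mu$ on $[0,\infty)$. Then, almost surely, $\mu_{\wh\Sigma_n}$ tends weakly to a probability measure $\nu$ on $[0,\infty)$, determined by $\mu$ and $\rho$, whose Stieltjes transform $s(z)=\int(\lambda-z)^{-1}\nu(d\lambda)$ solves
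\[
s(z)=\int\frac{\mu(d\lambda)}{\lambda(1-\rho-\rho zs(z))-z},\qquad \mathrm{Im}\,z>0 .
\]
For $\mu=\delta_1$, one has $\nu=\mu_\rho$.

{\rm(b)} If $\e\x_p\x_p^\top=I_p$ and $\mu_{\wh\Sigma_n}\to\mu_\rho$ weakly almost surely, then $\x_p^\top\x_p/p\pto1$.
\end{theorem}

Part (a) extends the theorem of Bai and Zhou \cite{BZ}. It is Theorem 2 of \cite{Y18} combined with the Gaussian case, Theorem 7.2.2 and Remark 7.2.6(4) of \cite{PS}. Part (b) is proved in \cite{Y16}.

Let $G$ be a graph on $V=\{1,\ldots,p\}$ with graph distance $d_G$, and put
\[
B_r(i)=\{j\in V:d_G(i,j)\leqslant r\},\qquad N(G)=\max_{i\in V}|B_2(i)| .
\]

\begin{definition}\label{gd}
A random vector $\x=(X_i)_{i\in V}$ is \emph{$G$-dependent} if $(X_i)_{i\in I}$ is independent of $(X_j)_{j\in J}$ for all $I,J\subseteq V$ with $d_G(I,J)\geqslant2$. A set $\cV\subseteq V$ is \emph{$d$-dominating} if every ball $B_1(i)$ meets $\cV$ and every ball $B_3(i)$ contains at most $d$ points of $\cV$.
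\end{definition}

These are the notions used in \cite{Y21}. If $G$ has maximum degree $\Delta$ and a $d$-dominating set $\cV$, then $B_2(i)$ is covered by the balls $B_1(v)$ with $v\in\cV\cap B_3(i)$. Hence
\begin{equation}\label{N}
N(G)\leqslant d(\Delta+1).
\end{equation}

Our tool is the following inequality, which holds for every graph.

\begin{theorem}\label{conc}
Let $\x$ be $G$-dependent with $\e\x=0$ and $\e\|\x\|^2=1$. For $\delta>0$, set
\begin{equation}\label{U}
U=\Big\{i\in V:\sum_{j\in B_2(i)}\e X_j^2\leqslant\delta\Big\}.
\end{equation}
Let $A=(a_{ij})$ be a symmetric matrix with $\|A\|\leqslant1$ that vanishes outside $U\times U$. Then $\xi=\x^\top A\x-\e\,\x^\top A\x$ satisfies
\[
\e\min\{|\xi|,\xi^2\}\leqslant4\sqrt{\e\big|\|\x\|^2-1\big|}+4\sqrt\delta .
\]
\end{theorem}

It leads directly to the limit theorem.

\begin{theorem}\label{main}
Suppose that

{\rm(i)} $\x_p$ has mean zero and is $G_p$-dependent, where $N(G_p)=o(p)$;

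{\rm(ii)} for $\Sigma_p=\e\x_p\x_p^\top$, the measures $\mu_{\Sigma_p}$ tend weakly to a probability measure $\mu$, and $\tr(\Sigma_p)/p\to c\in(0,\infty)$.

\noindent If $\x_p^\top\x_p/p\pto c$, then $\mu_{\wh\Sigma_n}\to\nu$ weakly almost surely, with $\nu$ as in Theorem \ref{known}. When $\Sigma_p=I_p$ for all $p=p(n)$, the almost sure weak convergence $\mu_{\wh\Sigma_n}\to\mu_\rho$ holds if and only if $\x_p^\top\x_p/p\pto1$.
\end{theorem}

The main theorem of \cite{Y21} (Theorem 2.5 there) is this statement for graphs $G_p$ with maximum degree $\Delta_p=o(p)$ and a $d_p$-dominating set, $d_p=O(1)$. By \eqref{N}, it is contained in Theorem \ref{main}.

The other result of \cite{Y21} (Theorem 2.4 there) is a variance inequality. We do not need it for Theorem \ref{main}, but it too has a short proof.

\begin{theorem}\label{var}
Let $\x$ be $G$-dependent with mean zero and covariance matrix $\Sigma$, and let $A=(a_{ij})$ be symmetric. If $G$ has maximum degree $\Delta$ and a $d$-dominating set, then
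\begin{equation}\label{v1}
\var(\x^\top A\x)\leqslant(48d^3+2)\|A\|^2(\Delta+1)\sum_{k=1}^p\e X_k^4 .
\end{equation}
For any $G$, if $a_{ij}=0$ whenever $d_G(i,j)\leqslant2$, then
\begin{equation}\label{v2}
\var(\x^\top A\x)\leqslant2\|A\|^2\tr(\Sigma^2).
\end{equation}
\end{theorem}

The constant given in \cite{Y21} in place of $48d^3+2$ is $(d^7+2)2^{2d}$. Two examples show what the hypotheses of Theorem \ref{main} allow.

\begin{example} (Graphs)
For independent blocks, $N(G_p)$ is the size of the largest block. For $m$-dependent entries, $N(G_p)\leqslant4m+1$. So (i) holds when the block sizes, or $m$, are $o(p)$. Since $N(G)\leqslant1+\Delta^2$, it also holds for arbitrary graphs with $\Delta_p=o(\sqrt p)$. For instance, let $G_p$ consist of the cube $\{0,1\}^k$, $k=\lfloor\log_2p\rfloor$, and $p-2^k$ isolated vertices. Then $\Delta_p=k$ and $N(G_p)=1+k+\binom k2$, so \eqref{N} forces $d_p\geqslant k/2$, and the theorem of \cite{Y21} does not apply to these graphs. We do not know whether $\Delta_p=o(p)$ alone is sufficient in (i).
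\end{example}

\begin{example} (Large variances)
Let $\x_p=(\sqrt p\,\varepsilon_1,\sqrt p\,\varepsilon_2,\varepsilon_3,\ldots,\varepsilon_p)$, where $\varepsilon_i$ are independent symmetric signs. Theorem \ref{main} applies with $c=3$ and $\mu=\delta_1$. Yet (A2) fails, and so does (A1): the orthogonal projection $A_p$ onto the line through $(1,1,0,\ldots,0)$ gives $\x_p^\top A_p\x_p/p=1+\varepsilon_1\varepsilon_2$. The proof in \cite{Y21} uses a uniform bound on the variances of the entries, which is not among the stated hypotheses. The set $U$ in Theorem \ref{conc} lets us do without such a bound.
\end{example}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{conc}]
Let $\z_i$ be the vector $\x$ with the entries in $B_2(i)$ replaced by zeros. For all $i,j\in V$ and every bounded Borel function $g$,
\begin{equation}\label{key}
\cov(X_iX_j,\,g(\z_i))=0 .
\end{equation}
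Indeed, if $d_G(i,j)\leqslant1$, then $(X_i,X_j)$ is independent of $\z_i$. Otherwise the centred variable $X_i$ is independent of $(X_j,\z_i)$, and so $\e X_iX_jg(\z_i)=0=\e X_iX_j$.

Take $g(\y)=f(\y^\top A\y-\e\,\x^\top A\x)$, where $f(t)=\max\{-1,\min\{t,1\}\}$, and put $\eta_i=g(\x)-g(\z_i)$. Since $\x^\top A\x=\sum_{i\in U}X_i(A\x)_i$, identity \eqref{key} gives
\[
\e\min\{|\xi|,\xi^2\}=\e\,\xi f(\xi)=\sum_{i\in U}\cov\big(X_i(A\x)_i,\,g(\x)\big)=\sum_{i\in U}\e\big[(A\x)_i\,X_i(\eta_i-\e\eta_i)\big].
\]
As $\e\|A\x\|^2\leqslant\e\|\x\|^2=1$, the Cauchy--Schwarz and Minkowski inequalities yield
\begin{equation}\label{cs}
\e\min\{|\xi|,\xi^2\}\leqslant\Big(\sum_{i\in U}\e X_i^2\eta_i^2\Big)^{1/2}+\max_{i\in U}|\e\eta_i| .
\end{equation}

Put $T=\|\x\|^2$ and $T_i=\|\z_i\|^2$. Then $T-T_i=\|\x-\z_i\|^2$, and $\e(T-T_i)\leqslant\delta$ for $i\in U$. The function $f$ is $1$-Lipschitz with $|f|\leqslant1$, and $\x^\top A\x-\z_i^\top A\z_i=(\x-\z_i)^\top A(\x+\z_i)$. Therefore
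\[
\eta_i^2\leqslant4\min\{1,\,T(T-T_i)\}.
\]
In particular, $|\e\eta_i|\leqslant2\sqrt{\e T\,\e(T-T_i)}\leqslant2\sqrt\delta$ for $i\in U$.

Now let $R=|T-1|$ and $R_i=|T_i-1|$, so that $T\leqslant1+R$ and $T-T_i\leqslant R+R_i$. Considering the cases $T-T_i\geqslant1$ and $T-T_i<1$, we see that
\[
\eta_i^2/4\leqslant\min\{1,\,R+(T-T_i)\}\leqslant\min\{1,2R\}+R_i .
\]
Here $R_i$ is independent of $X_i$, and $\e R_i\leqslant\e R+\delta$ for $i\in U$. Also, $T\min\{1,2R\}\leqslant3R$. Hence
\[
\frac14\sum_{i\in U}\e X_i^2\eta_i^2\leqslant\e\big[T\min\{1,2R\}\big]+\sum_{i\in U}\e X_i^2\,\e R_i\leqslant4\,\e R+\delta .
\]
So the right-hand side of \eqref{cs} is at most $2\sqrt{4\,\e R+\delta}+2\sqrt\delta\leqslant4\sqrt{\e R}+4\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\x_p^\top\x_p/p\pto c$. For large $n$, put $\x=(X_i)_{i\in V}=\x_p/\sqrt{\tr(\Sigma_p)}$ and $\delta=\sqrt{N(G_p)/p}$, so that $\delta\to0$. Define $U$ by \eqref{U}, and let $P$ be the orthogonal projection onto the coordinates in $U$. We check (A1) and (A2) for $P\x_p$ and its covariance matrix $P\Sigma_pP$.

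Since $\e\|\x\|^2=1$ and $\|\x\|^2\pto1$, bounded convergence gives
\[
\e\big|\|\x\|^2-1\big|=2\,\e\max\{1-\|\x\|^2,0\}\to0 .
\]
Theorem \ref{conc} with $A=PA_pP$ now shows that $\xi\pto0$. This is (A1), because $\tr(\Sigma_p)/p\to c$. Condition (A2) follows from
\[
\frac{\tr((P\Sigma_pP)^2)}{(\tr\,\Sigma_p)^2}=\sum_{i,j\in U}(\e X_iX_j)^2\leqslant\sum_{i\in U}\e X_i^2\sum_{j\in B_1(i)}\e X_j^2\leqslant\delta .
\]

It remains to remove $P$. Counting the pairs $(i,j)$ with $d_{G_p}(i,j)\leqslant2$, we get
\[
\delta\,|V\setminus U|\leqslant\sum_{i\in V}\sum_{j\in B_2(i)}\e X_j^2=\sum_{j\in V}|B_2(j)|\,\e X_j^2\leqslant N(G_p)=\delta^2p .
\]
Thus $M-PMP$ has rank at most $2\delta p$ for every symmetric $M$. By the rank inequality (Theorem A.43 in \cite{BS}), the distribution functions of $\mu_M$ and $\mu_{PMP}$ differ by at most $\mathrm{rank}(M-PMP)/p\leqslant2\delta$. Taking $M=\Sigma_p$ gives $\mu_{P\Sigma_pP}\to\mu$. Hence $\mu_{P\wh\Sigma_nP}\to\nu$ almost surely by Theorem \ref{known}(a), and taking $M=\wh\Sigma_n$ gives $\mu_{\wh\Sigma_n}\to\nu$ almost surely.

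If $\Sigma_p=I_p$, then $c=1$ and $\nu=\mu_\rho$, and the converse is Theorem \ref{known}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
For \eqref{v1} we may assume that the fourth moments are finite. For \eqref{v2}, the variables $X_i$ and $X_j$ are independent when $a_{ij}\ne0$. In both cases, $X_iX_j$ is square integrable when $a_{ij}\neq0$. Write $\Sigma=(\sigma_{ij})$. Then
\begin{equation}\label{cum}
\var(\x^\top A\x)=2\,\tr((A\Sigma)^2)+\sum_{i,j,k,l}a_{ij}a_{kl}\,\kappa_{ijkl},
\end{equation}
where terms with $a_{ij}a_{kl}=0$ are omitted and
\[
\kappa_{ijkl}=\e X_iX_jX_kX_l-\sigma_{ij}\sigma_{kl}-\sigma_{ik}\sigma_{jl}-\sigma_{il}\sigma_{jk}.
\]
By the Cauchy--Schwarz inequality, $\tr((A\Sigma)^2)\leqslant\tr(A\Sigma^2A)\leqslant\|A\|^2\tr(\Sigma^2)$.

Call $(t_1,t_2,t_3,t_4)\in V^4$ \emph{$r$-connected} if there is a tree on $\{1,2,3,4\}$ such that $d_G(t_a,t_b)\leqslant r$ for each of its edges $\{a,b\}$. If $(i,j,k,l)$ is not $1$-connected, then $X_i,X_j,X_k,X_l$ fall into two independent groups. For groups of sizes $1$ and $3$, all four terms of $\kappa_{ijkl}$ vanish. For two pairs, the first term cancels one of the others and the remaining two vanish. In either case $\kappa_{ijkl}=0$.

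A tree on four vertices has at most one pair of vertices at distance $3$. So a $1$-connected quadruple has $d_G(i,j)\leqslant2$ or $d_G(k,l)\leqslant2$. Under the assumption of \eqref{v2}, the sum in \eqref{cum} is therefore zero, and \eqref{v2} follows.

To prove \eqref{v1}, let $\cV$ be a $d$-dominating set, and partition $V$ into cells $C_v\subseteq B_1(v)$, $v\in\cV$. Let $\y_v$ be $\x$ with the entries outside $C_v$ replaced by zeros, and let $\y_v'$ be obtained in the same way from an independent copy of $\x$. The part of the sum in \eqref{cum} with $(i,j,k,l)\in C_s\times C_t\times C_u\times C_v$ equals
\[
\cov(\y_s^\top A\y_t,\y_u^\top A\y_v)-\e\big[(\y_s^\top A\y_t')(\y_u^\top A\y_v')\big]-\e\big[(\y_s^\top A\y_t')(\y_u'^{\top}A\y_v)\big].
\]
Put $m_v=\e\|\y_v\|^4$. By H\"older's inequality, the absolute value of each of the three terms is at most
\[
\|A\|^2(m_sm_tm_um_v)^{1/4}\leqslant\|A\|^2(m_s+m_t+m_u+m_v)/4 .
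\]
This part of the sum is zero unless $(s,t,u,v)$ is $3$-connected. There are $16$ trees on four labelled vertices, so at most $16d^3$ quadruples in $\cV^4$ are $3$-connected and have a given entry in a given position. Hence the sum in \eqref{cum} is at most $48d^3\|A\|^2\sum_{v\in\cV}m_v$. Finally, $|C_v|\leqslant\Delta+1$, and $\sigma_{ij}=0$ when $d_G(i,j)\geqslant2$, so
\[
\sum_{v\in\cV}m_v\leqslant(\Delta+1)\sum_{k=1}^p\e X_k^4,\qquad
\tr(\Sigma^2)\leqslant\sum_{d_G(i,j)\leqslant1}\frac{\e X_i^4+\e X_j^4}2\leqslant(\Delta+1)\sum_{k=1}^p\e X_k^4 .
\]
Substituting these bounds in \eqref{cum} gives \eqref{v1}.
\end{proof}

\end{document}
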